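\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\vp}{\varphi}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}

\newtheorem{Question}{\sc Problem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Essentially commuting inner projections]{Essentially commuting inner projections on the polydisc}
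\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inner projection is the orthogonal projection of the Hardy space $H^2(\D^n)$ onto $\vp H^2(\D^n)$ for an inner function $\vp$. Debnath, Pradhan and Sarkar determined when two inner projections commute. We determine, for all $n\geq 2$, when they commute modulo compact operators. For $n\geq 3$, a compact commutator is zero. For $n=2$, a commutator of finite rank is zero, but nonzero compact commutators exist. We classify them, find their Schatten $p$-norms up to constants for $1<p<\infty$, and give an exact formula for $p=2$. The results apply to essentially partially isometric Toeplitz and truncated Toeplitz operators, and to products of projections onto model spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec intro}

We study pairs of orthogonal projections that commute modulo compact operators and whose ranges are generated by inner functions on the polydisc. For general projections $P$ and $Q$, compactness of the commutator
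\[
[P,Q]=PQ-QP
\]
is much weaker than commutativity. For the projections considered here, the two conditions turn out to be equivalent exactly when there are at least three variables.

Let $H^2(\D^n)$ be the Hardy space of the polydisc. We view it as a subspace of $L^2(\T^n)$, where $\T^n$ carries the normalized Lebesgue measure $m$. A bounded analytic function on $\D^n$ is \textit{inner} if its boundary values have modulus one a.e. An inner function $\vp_1$ \textit{divides} an inner function $\vp_2$ if $\vp_2/\vp_1$ is inner. Following \cite{DPS}, we call two functions \textit{separated} if there is no variable on which both depend, and we use the following terminology.

\begin{defn}
The \textit{inner projection} $P_\vp$ associated with an inner function $\vp$ is the orthogonal projection of $H^2(\D^n)$ onto $\vp H^2(\D^n)$. Its kernel is the \textit{model space} $\clq_\vp$.
\end{defn}

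Our starting point is the main theorem of Debnath, Pradhan and Sarkar.

\begin{thm}[{\cite[Theorem 1.3]{DPS}}]\label{thm DPS}
Let $\vp_1,\vp_2$ be inner functions on $\D^n$. Then $[P_{\vp_1},P_{\vp_2}]=0$ if and only if
\begin{equation}\label{eqn factor}
\vp_1=\psi\tilde\vp_1 \quad\text{and}\quad \vp_2=\psi\tilde\vp_2
\end{equation}
for an inner function $\psi$ and separated inner functions $\tilde\vp_1,\tilde\vp_2$.
\end{thm}

For $n=1$, this says that one function divides the other. We consider the corresponding problem in the Calkin algebra.

\begin{Question}\label{prob}
For which inner functions $\vp_1,\vp_2$ on $\D^n$ is $[P_{\vp_1},P_{\vp_2}]$ compact? When does it have finite rank, or belong to a Schatten class?
\end{Question}

In one variable, Zhang, Tian, Lu, Yang and Zu \cite{ZTLYZ} characterized compactness in terms of Douglas algebras, and Biswas and S.~Sarkar \cite{BS} characterized finite rank. For $n\geq2$, it is shown in \cite{BS} that a finite rank commutator vanishes if $\vp_1$ and $\vp_2$ are coprime in the sense defined there, or if both belong to the bidisc algebra. The general finite rank problem is left open in that paper. The several variable results of \cite{ZTLYZ} concern the more restrictive condition that $(I-P_{\vp_1})(I-P_{\vp_2})$ be compact.

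Our first theorem places no restriction on the inner functions.

\begin{thm}\label{thm rigid}
Let $\vp_1,\vp_2$ be inner functions on $\D^n$.
\begin{enumerate}
\item If $n\geq3$, then $[P_{\vp_1},P_{\vp_2}]$ is compact if and only if it is zero.
\item If $n=2$, then $[P_{\vp_1},P_{\vp_2}]$ has finite rank if and only if it is zero.
\end{enumerate}
In each case, these conditions are equivalent to the factorization \eqref{eqn factor}.
\end{thm}

Part (1) fails on the bidisc. For $0<a<1$, Example \ref{ex explicit} gives explicit inner functions of the form
\[
\vp_1=(w-az)h,\qquad \vp_2=(z-aw)h,
\]
for which the nonzero singular values of the commutator are $a^k\sqrt{1-a^{2k}}$, $k\geq1$, each taken twice. Thus no Schatten class can replace the finite rank operators in part (2).

To describe all such pairs, let $\theta$ be an inner function on $\D^2$. For a.e.\ $w\in\T$, the slice $\theta_w=\theta(\cdot,w)$ is inner on $\D$, and we set
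\[
\Phi_\theta(w)=P_{\theta_w}.
\]
Write $\clb$ and $\clk$ for the bounded and the compact operators on $H^2(\D)$, and $\cls_p$ for the Schatten class, with norm $\|\cdot\|_p$. For a unimodular function $v$ on $\T^2$, put
\[
\clj_p(v)=\int_{\T^4}\frac{|v(z,w)v(z',w')-v(z,w')v(z',w)|^p}{|z-z'|^2\,|w-w'|^2}\,dm(z,z',w,w').
\]

\begin{thm}\label{thm bidisc}
Let $\vp_1,\vp_2$ be inner functions on $\D^2$. Then $[P_{\vp_1},P_{\vp_2}]$ is compact if and only if, after interchanging $\vp_1$ and $\vp_2$ if necessary, either $\vp_1$ divides $\vp_2$, or
\begin{equation}\label{eqn twist}
\vp_2(z,w)=\theta(z,\bar w)\,\vp_1(z,w)\qquad\text{a.e. on }\T^2
\end{equation}
for an inner function $\theta$ on $\D^2$ such that $\Phi_\theta\in H^\infty(\clb)+C(\T,\clk)$.

Moreover, whenever \eqref{eqn twist} holds with $\theta$ inner, we have the following.
\begin{enumerate}
\item For $1<p<\infty$, the commutator is in $\cls_p$ if and only if $\clj_p(\theta)<\infty$. In fact,
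\[
\|[P_{\vp_1},P_{\vp_2}]\|_p^p\asymp\clj_p(\theta),
\]
with constants depending only on $p$, and with equality for $p=2$.
\item If $\theta$ is rational, then the commutator is compact if and only if the denominator of $\theta$, in lowest terms, has no zero on $\T^2$. It then belongs to $\cls_p$ for every $p>0$.
\end{enumerate}
Every rational inner function $\theta$ whose denominator has no zero on $\T^2$ occurs in \eqref{eqn twist} for some pair of inner functions.
\end{thm}

The general compactness criterion above is operator valued, and we do not have a scalar version of it for arbitrary $\theta$. It covers more than the integral conditions do: Example \ref{ex baire} gives compact commutators that lie in no Schatten class.

Both theorems come from a result on Toeplitz operators $T_u=P_{H^2(\D^n)}M_u|_{H^2(\D^n)}$ with arbitrary bounded symbols. An operator $T$ is an \textit{essential partial isometry} if $T-TT^*T$ is compact. The next theorem extends the description of partially isometric Toeplitz operators due to Deepak, Pradhan and Sarkar \cite{DDJ}.

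\begin{thm}\label{thm Toeplitz}
Let $u\in L^\infty(\T^n)$ be nonzero, and suppose that $T_u$ is an essential partial isometry.
\begin{enumerate}
\item If $n\geq3$, then $T_u$ is a partial isometry.
\item If $n=2$, then $u$ or $\bar u$ has the form $\theta(z,w)$ or $\theta(z,\bar w)$, with $\theta$ inner on $\D^2$.
\item If $n=2$ and $T_u-T_uT_u^*T_u$ has finite rank, then $T_u$ is a partial isometry.
\end{enumerate}
\end{thm}

The passage from inner projections to $T_{\bar\vp_1\vp_2}$ is taken from \cite{DPS}, and it is used modulo compact operators in one variable in \cite{ZTLYZ}. We remove compact errors by translating to infinity in some of the variables, a device familiar from Douglas and Howe \cite{DH} and from asymptotic Toeplitz operators \cite{MSS}. On the bidisc, this shows only that each slice of $u$ is inner or conjugate inner, with a choice that may vary from slice to slice. The main new step, Proposition \ref{prop flow}, shows that a varying choice forces $T_u$ to commute with a unitary group that tends weakly to zero. Once the choice is uniform, the commutator is governed by a vectorial Hankel operator, and theorems of Page \cite{Page} and Peller \cite{Peller} apply. A similar gap between finite rank and compactness on the bidisc was found by Gu and Zheng \cite{GZ} for semi-commutators of Toeplitz operators.

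Section \ref{sec pairs} contains the reductions and settles the case $n\geq3$. Section \ref{sec bidisc} treats the bidisc. In Section \ref{sec appl} we strengthen the two applications of \cite{DPS}, to products of projections onto model spaces and to truncated Toeplitz operators. The examples are in Section \ref{sec examples}.

\section{Essentially commuting pairs}\label{sec pairs}

In this section we prove part (1) of Theorems \ref{thm rigid} and \ref{thm Toeplitz}. We use the following result of Brown and Douglas \cite{BD} for $n=1$, and of Deepak, Pradhan and Sarkar \cite[Theorem 1.1]{DDJ} in general.

\begin{thm}\label{thm DDJ}
Let $u\in L^\infty(\T^n)$ be nonzero. Then $T_u$ is a partial isometry if and only if $u=\bar\psi_1\psi_2$ for separated inner functions $\psi_1,\psi_2$. For $n=1$, this means that $u$ or $\bar u$ is inner.
\end{thm}

The next lemma is a standard fact about two projections (cf.\ \cite{Halmos}).

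\begin{lem}\label{lem two}
Let $P,Q$ be projections, and let $T$ be an operator on $\operatorname{ran}P$ with $TT^*=PQP|_{\operatorname{ran}P}$. Then $[P,Q]$ is zero, of finite rank, or compact if and only if $T-TT^*T$ has the same property. In the compact case, the nonzero singular values of $[P,Q]$ are the square roots of the nonzero eigenvalues of $TT^*-(TT^*)^2$, each taken twice.
\end{lem}

\begin{proof}
Let $X=PQ(I-P)$ and $D=TT^*-(TT^*)^2$. Then $[P,Q]=X-X^*$ and
\[
[P,Q]^*[P,Q]=XX^*+X^*X.
\]
The two summands act on $\operatorname{ran}P$ and $\ker P$, respectively, and $XX^*=D\oplus0$. It remains to note that $Y=T-TT^*T$ satisfies $D=YT^*$ and $YY^*=(I-TT^*)D$.
\end{proof}

We denote a function in $L^\infty(\T^n)$ and its multiplication operator on $L^2(\T^n)$ by the same letter. Let $R_j$ be the Riesz projection in the variable $z_j$. For $S\subseteq\{1,\ldots,n\}$, put $R_S=\prod_{j\in S}R_j$, and let $R=R_1\cdots R_n$ be the projection onto $H^2(\D^n)$. For unimodular $u$, write
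\[
R_S^u=uR_S\bar u,\qquad R_j^u=uR_j\bar u,\qquad C_u=[R,uR\bar u].
\]
Lemma \ref{lem two} applies to $P=R$, $Q=uR\bar u$ and $T=T_u$. Hence $C_u$ is zero, of finite rank, or compact precisely when $T_u-T_uT_u^*T_u$ is. Also, $\vp R\bar\vp=P_\vp\oplus0$ for inner $\vp$, so that
\begin{equation}\label{eqn dictionary}
\vp_1\,C_{\bar\vp_1\vp_2}\,\bar\vp_1=[P_{\vp_1},P_{\vp_2}]\oplus0 .
\end{equation}

We say that $u$ is \textit{analytic in $z_j$} if almost every slice of $u$ in the variable $z_j$ belongs to $H^\infty(\D)$, and \textit{coanalytic in $z_j$} if $\bar u$ is analytic in $z_j$.

\begin{lem}\label{lem oriented}
Let $A,B\subseteq\{1,\ldots,n\}$ be disjoint. Suppose that $u$ is unimodular, analytic in $z_i$ for $i\in A$, and coanalytic in $z_j$ for $j\in B$. Then
\[
[R_{A\cup B},R^u_{A\cup B}]=[R_B,R_A^u].
\]
\end{lem}

\begin{proof}
The hypothesis gives $R_A^u\leq R_A$ and $R_B\leq R_B^u$. Since $R_A$ commutes with $R_B$, and $R_A^u$ with $R_B^u$,
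\[
R_{A\cup B}R^u_{A\cup B}=R_BR_AR_A^uR_B^u=R_BR_B^uR_A^u=R_BR_A^u.
\]
Now subtract the adjoint of this identity.
\end{proof}

\begin{lem}\label{lem slices}
Let $n\geq2$, let $u\in L^\infty(\T^n)$ be nonzero, and suppose that $T_u$ is an essential partial isometry. For every nonempty proper subset $S$ of $\{1,\ldots,n\}$, the operator $R_SuR_S$ is a partial isometry, and almost every slice of $u$ in the variables $(z_j)_{j\in S}$ is the symbol of a partially isometric Toeplitz operator. Moreover, $u$ is unimodular.
\end{lem}

\begin{proof}
Let $\zeta=\prod_{j\notin S}z_j$ and $X_k=\bar\zeta^kRuR\zeta^k$. The projections $\bar\zeta^kR\zeta^k$ increase to $R_S$. Hence $X_k\to X:=R_SuR_S$ and $X_k^*\to X^*$ strongly. On the other hand,
\[
X_k-X_kX_k^*X_k=\bar\zeta^k\big((T_u-T_uT_u^*T_u)\oplus0\big)\zeta^k\longrightarrow0
\]
strongly, because the middle factor is compact and $\zeta^k\to0$ in the weak operator topology. Thus $X=XX^*X$.

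The operator $X$ is the direct integral, over the variables outside $S$, of the Toeplitz operators of the slices, extended by zero. So almost all of these are partial isometries. Taking $S=\{j\}$, we see from Theorem \ref{thm DDJ} that almost every slice in $z_j$ is zero or unimodular. Therefore $|u|$ takes only the values $0$ and $1$ and is independent of each variable. As $u\neq0$, we get $|u|=1$.
\end{proof}

\begin{lem}\label{lem 01}
If $v\in L^\infty(\T^2)$ is analytic or coanalytic in $w$, then the set $\{w\in\T: v(\cdot,w)\in H^\infty(\D)\}$ has measure $0$ or $1$.
\end{lem}

\begin{proof}
This set is the common zero set of the functions $w\mapsto\int_\T v(z,w)z^k\,dm(z)$, $k\geq1$. Each of them belongs to $H^\infty(\D)$ or to its conjugate, and so vanishes either almost everywhere or only on a null set.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm Toeplitz}(1) and \ref{thm rigid}(1)]
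Let $n\geq3$, and let $T_u$ be an essential partial isometry with $u\neq0$. By Lemma \ref{lem slices}, $u$ is unimodular. Fix $i$, and let $E_i\subseteq\T^{n-1}$ be the set of values of the other variables for which the slice of $u$ in $z_i$ lies in $H^\infty(\D)$.

Let $j\neq i$. Since $\{i,j\}$ is a proper subset of $\{1,\ldots,n\}$, Lemma \ref{lem slices} and Theorem \ref{thm DDJ} show that almost every slice in $(z_i,z_j)$ has the form $\bar\psi_1\psi_2$ with $\psi_1,\psi_2$ separated and inner. Such a slice is analytic or coanalytic in $z_j$. By Lemma \ref{lem 01}, almost every section of $E_i$ in the direction $z_j$ has measure $0$ or $1$. Thus the indicator of $E_i$ is independent of $z_j$ for every $j\neq i$, and so it is constant.

If $m(E_i)=1$, then $u$ is analytic in $z_i$. If $m(E_i)=0$, then $u$ is coanalytic in $z_i$, by Lemma \ref{lem slices} and the case $n=1$ of Theorem \ref{thm DDJ}. Let $A$ and $B$ be the sets of indices of these two kinds.

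For $i\in A$, $j\in B$ and $S=\{i,j\}$, the operator $R_SuR_S$ is a partial isometry. Lemmas \ref{lem two} and \ref{lem oriented} give
\[
[R_j,R_i^u]=[R_S,R_S^u]=0.
\]
Consequently $R_B=\prod_{j\in B}R_j$ commutes with $R_A^u=\prod_{i\in A}R_i^u$. Using Lemma \ref{lem oriented} again, we obtain $C_u=[R_B,R_A^u]=0$, so $T_u$ is a partial isometry. Theorem \ref{thm rigid}(1) follows from \eqref{eqn dictionary} and Theorem \ref{thm DPS}.
\end{proof}

\section{The bidisc}\label{sec bidisc}

Now let $n=2$, with variables $z$ and $w$. Here Lemma \ref{lem slices} controls only the one variable slices, and this information is not enough. For instance, in half-plane coordinates, $e^{ixy}$ is inner in $x$ when $y>0$ and conjugate inner in $x$ when $y<0$, and likewise in $y$. This function is invariant under $(x,y)\mapsto(e^rx,e^{-r}y)$. We first show that every function with such mixed behavior has a symmetry of this kind.

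We need a standard change of variable (cf.\ \cite{Cowen}). If $\omega$ is a nonconstant inner function on $\D$, then $H^2(\D)=\bigoplus_{k\geq0}\omega^k\clq_\omega$ and $L^2(\T)=\bigoplus_{k\in\mathbb Z}\omega^k\clq_\omega$. Hence
\begin{equation}\label{eqn Wold}
V_\omega:L^2(\T)\otimes\clq_\omega\to L^2(\T),\qquad V_\omega(z^k\otimes e)=\omega^ke,
\end{equation}
is unitary. It maps $H^2(\D)\otimes\clq_\omega$ onto $H^2(\D)$, and carries $g\otimes I$ to multiplication by $g\circ\omega$ for every bounded Borel function $g$.

\begin{prop}\label{prop flow}
Let $u\in L^\infty(\T^2)$, and let $E,F\subseteq\T$ have measures strictly between $0$ and $1$. Suppose that
\begin{enumerate}
\item $u(\cdot,w)$ is analytic for a.e.\ $w\in E$ and coanalytic for a.e.\ $w\notin E$;
\item $u(z,\cdot)$ is analytic for a.e.\ $z\in F$ and coanalytic for a.e.\ $z\notin F$.
\end{enumerate}
Then there is a unitary group $(W_r)_{r\in\R}$ on $L^2(\T^2)$ that commutes with $R_1$, $R_2$ and $u$, and tends weakly to $0$ as $r\to\infty$.
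\end{prop}

\begin{proof}
\textsf{Step 1: Turning $E$ and $F$ into half-lines.} Let $\C_\pm$ be the upper and lower half-planes. The function
\[
f(z)=\exp\Big(i\pi\int_{\T\setminus F}\frac{\zeta+z}{\zeta-z}\,dm(\zeta)\Big)
\]
maps $\D$ into $\C_+$. Its boundary values are positive a.e.\ on $F$ and negative a.e.\ off $F$. Thus $\omega=(f-i)/(f+i)$ is a nonconstant inner function. Combine $V_\omega$ with the usual Cayley unitary between $L^2(\T)$ and $L^2(\R)$, and do the same in the second variable with $E$ in place of $F$. This identifies $L^2(\T^2)$ with $L^2(\R^2)\otimes\cle$, for some Hilbert space $\cle$, in such a way that
\[
R_j=\Pi_j\otimes I,\qquad 1_F(z)=1_{\{x>0\}}\otimes I,\qquad 1_E(w)=1_{\{y>0\}}\otimes I.
\]
Here $\Pi_1$ and $\Pi_2$ are the projections onto $H^2(\C_+)$ in the variables $x$ and $y$.

Bounded functions of $x$, and of $y$, correspond to multiplication operators on $L^2(\T^2)$, and so commute with $u$. Therefore each matrix entry of $u$, with respect to an orthonormal basis of $\cle$, is multiplication by a function in $L^\infty(\R^2)$. Fix such an entry $U$. Hypothesis (1) says that
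\[
1_E(w)(I-R_1)uR_1=0,\qquad (1-1_E(w))R_1u(I-R_1)=0.
\]
These identities pass to matrix entries, as do their counterparts for (2). Hence $U(\cdot,y)\in H^\infty(\C_\pm)$ for a.e.\ $y$ with $\pm y>0$, and $U(x,\cdot)\in H^\infty(\C_\pm)$ for a.e.\ $x$ with $\pm x>0$.

\smallskip
\noindent\textsf{Step 2: Comparing the four quadrants.} Use the Fourier transform $\widehat\chi(s)=\int\chi(\xi)e^{-is\xi}\,d\xi$. Let $g\in H^\infty(\C_\pm)$ and $\chi\in C_c^\infty(\R)$. The function $g(e^\zeta)$ is bounded and analytic on the strip between $\R$ and $\R\pm i\pi$, while $\widehat\chi$ is entire and decreases rapidly on horizontal strips. By Cauchy's theorem,
\begin{equation}\label{eqn strip}
\int_\R g(-e^s)\widehat\chi(s)\,ds=\int_\R g(e^s)\widehat\chi(s\mp i\pi)\,ds=\int_\R g(e^s)\,\widehat{e^{\mp\pi\xi}\chi}(s)\,ds .
\end{equation}
For signs $\sigma,\tau$, put $U_{\sigma\tau}(s,t)=U(\sigma e^s,\tau e^t)$, and let $\widehat U_{\sigma\tau}(\xi,\eta)$ be its distributional Fourier transform. Applying \eqref{eqn strip} to slices and using Fubini's theorem, we obtain the following identities in $\mathcal D'(\R^2)$:
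\[
\begin{aligned}
\widehat U_{-+}&=e^{-\pi\xi}\,\widehat U_{++},&\qquad \widehat U_{--}&=e^{\pi\xi}\,\widehat U_{+-},\\
\widehat U_{+-}&=e^{-\pi\eta}\,\widehat U_{++},&\qquad \widehat U_{--}&=e^{\pi\eta}\,\widehat U_{-+}.
\end{aligned}
\]
The two resulting expressions for $\widehat U_{--}$ give
\[
\sinh(\pi(\xi-\eta))\,\widehat U_{++}=0.
\]
Multiplying by the smooth function $(\xi-\eta)/\sinh(\pi(\xi-\eta))$, we get $(\xi-\eta)\widehat U_{++}=0$. The other three transforms are smooth multiples of $\widehat U_{++}$. Thus $(\partial_s-\partial_t)U_{\sigma\tau}=0$ for all $\sigma,\tau$, and so
\[
U(e^rx,e^{-r}y)=U(x,y)\quad\text{a.e.}\qquad(r\in\R).
\]

\smallskip
\noindent\textsf{Step 3: The group.} Define $(W_rh)(x,y)=h(e^rx,e^{-r}y)$ for $h\in L^2(\R^2)\otimes\cle$. These unitaries commute with $\Pi_1\otimes I$ and $\Pi_2\otimes I$, and by Step 2 they commute with $u$. Testing on functions with compact support off the coordinate axes shows that $W_r\to0$ weakly.
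\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Toeplitz}(2)]
By Lemma \ref{lem slices}, $u$ is unimodular, so it suffices to show that $u$ is analytic or coanalytic in each variable. Put
\[
E=\{w:u(\cdot,w)\in H^\infty(\D)\},\qquad F=\{z:u(z,\cdot)\in H^\infty(\D)\}.
\]
Conditions (1) and (2) of Proposition \ref{prop flow} hold, by Lemma \ref{lem slices} and Theorem \ref{thm DDJ}. If $m(F)\in\{0,1\}$, then $u$ is analytic or coanalytic in $w$. Lemma \ref{lem 01} then gives $m(E)\in\{0,1\}$, and we are done. The case $m(E)\in\{0,1\}$ is symmetric.

In the remaining case, the compact operator $C_u$ commutes with the group of Proposition \ref{prop flow}. For every $h\in L^2(\T^2)$,
\[
\|C_uh\|=\|W_rC_uh\|=\|C_uW_rh\|\longrightarrow0.
\]
So $C_u=0$, and the conclusion follows from Theorem \ref{thm DDJ}.
\end{proof}

If $u$ is inner, then $C_u=0$. Since $T_{\bar u}=T_u^*$, it remains to study $u(z,w)=\theta(z,\bar w)$. For any unimodular function $v$ on $\T^2$, define
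\[
\Gamma_v=[R_2,vR_1\bar v].
\]
Lemma \ref{lem oriented} gives $C_u=\Gamma_u$. The unitary involution $(Jh)(z,w)=\bar wh(z,\bar w)$ commutes with $R_1$ and satisfies $JR_2J=I-R_2$ and $JuJ=\theta$. Therefore
\begin{equation}\label{eqn reflect}
JC_uJ=-\Gamma_\theta\qquad\text{when } u(z,w)=\theta(z,\bar w).
\end{equation}
We regard $L^2(\T^2)$ as a space of $L^2(\T)$-valued functions of $w$. Then $\theta R_1\bar\theta$ is multiplication by $\Phi_\theta(w)\oplus0$.

\begin{prop}\label{prop finite}
Let $\theta$ be inner on $\D^2$. If $\Gamma_\theta$ has finite rank, then $\theta(z,w)=\psi(z)\chi(w)$ for inner functions $\psi,\chi$ on $\D$, and $\Gamma_\theta=0$.
\end{prop}

\begin{proof}
Write $\Phi=\Phi_\theta$. For $f\in H^2(\D)$,
\[
\Gamma_\theta(f\otimes1)=-\sum_{k<0}\widehat\Phi(k)f\otimes w^k,\qquad
\Gamma_\theta(f\otimes\bar w)=\sum_{k>0}\widehat\Phi(k)f\otimes w^{k-1}.
\]
Hence the space $\cln$ of all $f$ for which $\Phi(w)f$ is a.e.\ constant has finite codimension in $H^2(\D)$. Define closed subspaces $\clm_0$ and $\clm_1$ of $H^2(\D)$ by
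\[
\clm_1=\{f:\Phi(w)f=f\text{ a.e.}\},\qquad \clm_0^\perp=\{f:\Phi(w)f=0\text{ a.e.}\}.
\]
Both $\clm_0$ and $\clm_1$ are shift invariant. By separability,
\[
\clm_1\subseteq\theta_wH^2(\D)\subseteq\clm_0\qquad\text{for a.e. }w.
\]
If $\Phi(w)f=g$ a.e., then $g\in\clm_1$ and $f-g\in\clm_0^\perp$. So $\cln\subseteq\clm_1\oplus\clm_0^\perp$, and $\clm_0\ominus\clm_1$ is finite dimensional. By Beurling's theorem, $\clm_0=qH^2(\D)$ and $\clm_1=qbH^2(\D)$, where $q$ is inner and $b$ is a finite Blaschke product.

Up to constants, $b$ has only finitely many inner divisors. Thus there is an inner function $\psi$ such that $\theta_w\in\C\psi$ for all $w$ in a set of positive measure. For $f\perp\psi$, the function $w\mapsto\langle\theta_w,f\rangle$ belongs to $H^\infty(\D)$ and vanishes on this set, so it vanishes identically. Therefore $\theta(z,w)=\psi(z)\chi(w)$, where $\chi(w)=\langle\theta_w,\psi\rangle$ is inner. In particular, $\Phi$ is constant and $\Gamma_\theta=0$.
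\end{proof}

Together with Theorem \ref{thm Toeplitz}(2) and \eqref{eqn reflect}, this proves Theorem \ref{thm Toeplitz}(3). Theorem \ref{thm rigid}(2) then follows from \eqref{eqn dictionary}.

We next recall two results on vectorial Hankel operators. Let $\clh$ be a separable Hilbert space, and let $R_+$ be the Riesz projection on $L^2(\T,\clh)$. For $\Psi\in L^\infty(\T,\clb(\clh))$, put $H_\Psi=(I-R_+)\Psi R_+$, so that $[R_+,\Psi]=H_{\Psi^*}^*-H_\Psi$.

Page's theorem \cite{Page} states that $H_\Psi$ is compact if and only if $\Psi$ is the sum of a function in $H^\infty(\clb(\clh))$ and a norm continuous function with compact values. Peller's theorem \cite[Section 6.9]{Peller} states that $H_\Psi\in\cls_p$ if and only if the antianalytic part of $\Psi$ lies in the Besov space $B_p^{1/p}(\cls_p)$, with equivalence of norms. Applying it to $\Psi$ and $\Psi^*$, and writing the Besov seminorm in terms of first differences, we have
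\begin{equation}\label{eqn Peller}
\|[R_+,\Psi]\|_p^p\asymp\int_{\T^2}\frac{\|\Psi(w)-\Psi(w')\|_p^p}{|w-w'|^2}\,dm(w,w')\qquad(1<p<\infty),
\end{equation}
where both sides may be infinite. For $p=2$ there is equality, since Parseval's identity, applied to matrix entries, shows that each side is $\sum_{k\neq0}|k|\,\|\widehat\Psi(k)\|_2^2$.

\begin{prop}\label{prop Sp}
For every unimodular $v$ on $\T^2$ and $1<p<\infty$, we have $\|\Gamma_v\|_p^p\asymp\clj_p(v)$, with equality for $p=2$.
\end{prop}

\begin{proof}
Put $v_w=v(\cdot,w)$. Apply \eqref{eqn Peller} to $\Psi(w)=v_wR_1\bar v_w$, acting on $\clh=L^2(\T)$. The left side is $\|\Gamma_v\|_p^p$. On the right,
\[
\Psi(w)-\Psi(w')=v_w\,[R_1,g]\,\bar v_{w'},\qquad g=\bar v_wv_{w'},
\]
so $\|\Psi(w)-\Psi(w')\|_p=\|[R_1,g]\|_p$. Now apply the scalar case of \eqref{eqn Peller} to $g$, and note that
\[
|g(z)-g(z')|=|v(z,w)v(z',w')-v(z,w')v(z',w)|.\qedhere
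\]
\end{proof}

\begin{prop}\label{prop rational}
Let $\theta=f/g$ be an inner function on $\D^2$, where $f$ and $g$ are coprime polynomials. If $g$ has no zero on $\T^2$, then $\Gamma_\theta\in\cls_p$ for all $p>0$. Otherwise, $\Gamma_\theta$ is not compact.
\end{prop}

\begin{proof}
If $g$ has no zero on $\T^2$, then $\theta$ is smooth there, and $\Gamma_\theta$ is the integral operator with kernel
\[
\frac{\theta(z,w')\overline{\theta(z',w')}-\theta(z,w)\overline{\theta(z',w)}}{(1-z\bar z')(1-w\bar w')}.
\]
The numerator vanishes when $z=z'$ and when $w=w'$. So the kernel is smooth on $\T^4$, and $\Gamma_\theta$ belongs to every $\cls_p$.

Now suppose that $g$ has a zero on $\T^2$. After a rotation, we may take it to be $(z_0,1)$. As $|f|=|g|$ on $\T^2$, we have $f(z_0,1)=0$. Also $f(\cdot,1)\not\equiv0$, since otherwise $w-1$ would divide both $f$ and $g$. Let $d$ be the degree of $f$ in $z$. For $w$ outside a finite set $Z\subseteq\T$, the polynomial $f(\cdot,w)$ has degree $d$ and is coprime to $g(\cdot,w)$. Since $|f|\leq|g|$ on $\overline\D{}^2$, the slice $\theta_w$ is then a Blaschke product of degree $d$ whose zeros are the roots of $f(\cdot,w)$. Thus
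\[
K(w)=I-\Phi_\theta(w)
\]
is a projection of rank $d$, and it is norm continuous on $\T\setminus Z$.

For $\lambda\in\D$, let $k_\lambda$ be the normalized Szeg\H{o} kernel, and put $d\mu_\lambda=|k_\lambda|^2dm$ and $K(\lambda)=\int_\T K\,d\mu_\lambda$. Then
\begin{equation}\label{eqn variance}
d-\|K(\lambda)\|_2^2=\frac12\iint\|K(w)-K(w')\|_2^2\,d\mu_\lambda(w)\,d\mu_\lambda(w').
\end{equation}
Assuming that $\Gamma_\theta$ is compact, we estimate this quantity in two incompatible ways.

\smallskip
\noindent\textsf{Upper estimate.} Let $h\in H^2(\D)$ be a unit vector. Write $K(w)h=G_+(w)+G_-(w)$, with $G_+$ analytic and $G_-$ coanalytic. Up to sign,
\[
\Gamma_\theta(h\otimes k_\lambda)=(G_--G_-(\lambda))k_\lambda,\qquad
\Gamma_\theta(h\otimes\overline{wk_\lambda})=(G_+-G_+(\lambda))\overline{wk_\lambda}.
\]
The two functions $G_\pm-G_\pm(\lambda)$ are orthogonal with respect to $\mu_\lambda$. Hence
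\[
\begin{split}
\|\Gamma_\theta(h\otimes k_\lambda)\|^2+\|\Gamma_\theta(h\otimes\overline{wk_\lambda})\|^2
&=\int_\T\|K(w)h-K(\lambda)h\|^2\,d\mu_\lambda(w)\\
&=\langle(K(\lambda)-K(\lambda)^2)h,h\rangle .
\end{split}
\]
As $|\lambda|\to1$, both test vectors tend weakly to zero, uniformly in $h$. By compactness, $\|K(\lambda)-K(\lambda)^2\|\to0$. In particular, $1/2$ is not in the spectrum of $K(\lambda)$ on some annulus $r<|\lambda|<1$. The number of eigenvalues above $1/2$ is constant on this annulus, by norm continuity. Letting $\lambda$ tend to a point of $\T\setminus Z$ shows that this number is $d$. These $d$ eigenvalues tend to $1$, so \eqref{eqn variance} tends to $0$ as $|\lambda|\to1$.

\smallskip
\noindent\textsf{Lower estimate.} For small $t>0$, the roots $\alpha_1(t),\ldots,\alpha_d(t)\in\D$ of $f(\cdot,e^{it})$ are given by convergent Puiseux series. Therefore
\[
1-|\alpha_j(t)|\sim c_jt^{m_j}\qquad(t\to0^+),
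\]
with $c_j>0$ and $m_j\geq0$. By Hurwitz's theorem, one of the roots tends to $z_0$, so we may assume that $m_1>0$. Choose $L>2$ with $c_j(L/2)^{m_1}>2c_1$ for all $j$. If $\delta$ is small, $t\in[\delta,2\delta]$ and $t'\in[L\delta,2L\delta]$, then
\[
\frac{1-|\alpha_j(t')|}{1-|\alpha_1(t)|}\notin\Big[\frac12,2\Big]\qquad(j=1,\ldots,d).
\]
Indeed, this follows from the choice of $L$ when $m_j=m_1$, and otherwise the ratio tends uniformly to $0$ or to $\infty$. Since
\[
\Big|\frac{\alpha-\beta}{1-\bar\beta\alpha}\Big|\geq\frac{\big||\alpha|-|\beta|\big|}{(1-|\alpha|)+(1-|\beta|)}\qquad(\alpha,\beta\in\D),
\]
we obtain $|\theta(\alpha_1(t),e^{it'})|\geq3^{-d}$. Testing on $k_{\alpha_1(t)}$, which is annihilated by $\Phi_\theta(e^{it})$, gives
\[
\|K(e^{it})-K(e^{it'})\|\geq3^{-d}.
\]
For $\lambda=1-\delta$, the two arcs traced by $e^{it}$ and $e^{it'}$ have $\mu_\lambda$-measure bounded below independently of $\delta$. Thus \eqref{eqn variance} stays away from $0$, a contradiction.
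\end{proof}

Finally, we need a theorem of Rudin \cite[Theorem 3.5.3]{Rudin}: every positive continuous function on $\T^n$ agrees a.e.\ with $|h|$ for some $h\in H^\infty(\D^n)$.

\begin{proof}[Proof of Theorem \ref{thm bidisc}]
If the commutator is compact, apply Theorem \ref{thm Toeplitz}(2) to $u=\bar\vp_1\vp_2$. After a possible interchange, either $\vp_1$ divides $\vp_2$, in which case the commutator is zero, or \eqref{eqn twist} holds with $\theta$ inner.

Whenever \eqref{eqn twist} holds, \eqref{eqn dictionary} and \eqref{eqn reflect} show that $[P_{\vp_1},P_{\vp_2}]\oplus0$ is unitarily equivalent to $-\Gamma_\theta$. As $\Phi_\theta$ is self-adjoint, $\Gamma_\theta$ is compact if and only if $H_{\Phi_\theta}$ is. Page's theorem now gives the compactness criterion. Parts (1) and (2) follow from Propositions \ref{prop Sp} and \ref{prop rational}.

For the last assertion, let $\theta=f/g$, where $g$ has no zero on $\T^2$. For large $N$, the functions $g_1=w^Ng(z,1/w)$ and $g_2=w^Nf(z,1/w)$ are polynomials, and $|g_1|=|g_2|>0$ on $\T^2$. Choose $h\in H^\infty(\D^2)$ with $|h|=1/|g_1|$ a.e. Then $\vp_1=g_1h$ and $\vp_2=g_2h$ are inner and satisfy \eqref{eqn twist}.
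\end{proof}

\section{Douglas's question and truncated Toeplitz operators}\label{sec appl}

We return to the two operators studied in \cite{DPS}. The first is the product
\[
N=P_{\clq_{\vp_1}}P_{\clq_{\vp_2}}
\]
of the projections onto two model spaces. Douglas asked, on the bidisc, when $N$ is a projection of finite rank (see \cite[page 104]{BL}), and this was answered in \cite[Theorem 3.2]{DPS}. Later it was shown in \cite{ZTLYZ}, and by another method in \cite{BS}, that for $n\geq2$ compactness of $N$ already forces it to be a projection. For $n\geq3$, essential normality is enough.

\begin{thm}
If $n\geq3$ and $[N^*,N]$ is compact, or if $n=2$ and $[N^*,N]$ has finite rank, then $N$ is a projection and \eqref{eqn factor} holds. For $n=2$, the operator $[N^*,N]$ is compact if and only if $\vp_1,\vp_2$ satisfy the compactness criterion of Theorem \ref{thm bidisc}.
\end{thm}

\begin{proof}
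Put $P=P_{\clq_{\vp_1}}$, $Q=P_{\clq_{\vp_2}}$ and $X=PQ(I-P)$. Then
\[
(I-P)[N^*,N](I-P)=X^*X,\qquad N-N^*=X-X^*=[P_{\vp_1},P_{\vp_2}].
\]
Hence $[N^*,N]$ is compact, or of finite rank, exactly when $[P_{\vp_1},P_{\vp_2}]$ is. Apply Theorems \ref{thm rigid} and \ref{thm bidisc}.
\end{proof}

The second operator is the \textit{truncated Toeplitz operator}
\[
T^{\vp_1}_{\vp_2}=P_{\clq_{\vp_1}}T_{\vp_2}|_{\clq_{\vp_1}}.
\]
By \cite[Theorem 4.3]{DPS}, it is a partial isometry exactly when \eqref{eqn factor} holds.

\begin{thm}
Let $T=T^{\vp_1}_{\vp_2}$. If $n\geq3$ and $T-TT^*T$ is compact, or if $n=2$ and $T-TT^*T$ has finite rank, then $T$ is a partial isometry. For $n=2$, the operator $T$ is an essential partial isometry if and only if $\vp_1,\vp_2$ satisfy the compactness criterion of Theorem \ref{thm bidisc}.
\end{thm}

\begin{proof}
The space $\clq_{\vp_1}$ is invariant under $T_{\vp_2}^*$, so $TT^*=P_{\clq_{\vp_1}}P_{\vp_2}|_{\clq_{\vp_1}}$. Use Lemma \ref{lem two} with $P=I-P_{\vp_1}$ and $Q=P_{\vp_2}$, and then Theorems \ref{thm rigid} and \ref{thm bidisc}.
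\end{proof}

\section{Examples}\label{sec examples}

The first example shows that the bidisc is a true exception to Theorem \ref{thm rigid}(1). Its computation does not depend on Section \ref{sec bidisc}.

\begin{ex}\label{ex explicit}
Fix $0<a<1$, and define an analytic function on $\D^2$ by
\[
h(z,w)=\exp\Big(-\sum_{k=1}^\infty\frac{a^k}{k}\cdot\frac{1+z^kw^k+z^{2k}+w^{2k}}{1-z^kw^k}\Big).
\]
Let $(z,w)\in\T^2$ and $0\leq r<1$. Put $c_k=\operatorname{Re}(z^k\bar w^k)$ and $\zeta=r^2zw$. Since $z^{2k}+w^{2k}=2c_kz^kw^k$, the last fraction takes the value
\[
-c_k+(1+c_k)\frac{1+\zeta^k}{1-\zeta^k}
\]
at $(rz,rw)$. Therefore
\[
\log|h(rz,rw)|=-\log|1-az\bar w|-\sum_{k=1}^\infty\frac{a^k}{k}(1+c_k)\operatorname{Re}\frac{1+\zeta^k}{1-\zeta^k}.
\]
Let $\sigma_k$ be the uniform probability measure on the $k$th roots of unity. The sum on the right lies between $0$ and the Poisson integral, at $\zeta$, of the finite singular measure $2\sum_k(a^k/k)\sigma_k$. So it tends to $0$ as $r\to1$, for a.e.\ $(z,w)$. It follows that $h$ is bounded by $(1-a)^{-1}$, and that $|h|=|1-az\bar w|^{-1}$ a.e.\ on $\T^2$. Hence
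\[
\vp_1=(w-az)h\qquad\text{and}\qquad\vp_2=(z-aw)h
\]
are inner. Writing $b_a(\zeta)=(\zeta-a)/(1-a\zeta)$, we have
\[
u=\bar\vp_1\vp_2=b_a(z\bar w).
\]
Thus \eqref{eqn twist} holds with $\theta(z,w)=b_a(zw)$.

For $k\geq1$, the homogeneous polynomials of degree $k-1$ reduce $T_u$. In the basis $w^{k-1}(z\bar w)^j$, $0\leq j<k$, the restriction of $T_u$ is the compression $A_k$ of $T_{b_a}$ to $\clq_{z^k}\subseteq H^2(\D)$. Let $e_k$ be the projection onto $\clq_{z^k}$ of the normalized Szeg\H{o} kernel at $a$. Then
\[
A_kA_k^*=I-\langle\,\cdot\,,e_k\rangle e_k,\qquad\|e_k\|^2=1-a^{2k}.
\]
So the only eigenvalue of $A_kA_k^*$ other than $1$ is the simple eigenvalue $a^{2k}$. By Lemma \ref{lem two} and \eqref{eqn dictionary}, the nonzero singular values of $[P_{\vp_1},P_{\vp_2}]$ are
\[
a^k\sqrt{1-a^{2k}}\qquad(k\geq1),
\]
each taken twice. The commutator has infinite rank and lies in every $\cls_p$. Its squared Hilbert--Schmidt norm is $2a^2/(1-a^4)$.
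\end{ex}

The second example gives compact commutators outside all Schatten classes.

\begin{ex}\label{ex baire}
Let $B=\prod_{k\geq1}B_k$ be a Blaschke product, where $B_k$ has degree $k$. Let $\Omega$ be the open unit ball of the real space $\ell^1$. For $a\in\Omega$, define functions on $\T^2$ by
\[
g_a(z,w)=\prod_{k\geq1}\big(1-a_kB_k(z)\overline{B_k(w)}\big),\qquad v_a=\overline{g_a}/g_a.
\]
The product converges uniformly to a continuous function without zeros. Its partial products show that $B(w)g_a$ and $B(z)\overline{g_a}$ belong to $H^\infty(\D^2)$, and that $1/g_a$ is analytic in $z$ and coanalytic in $w$. By Rudin's theorem, there is $h\in H^\infty(\D^2)$ with $|h|=1/|g_a|$ a.e. Then
\[
\vp_1=B(w)g_ah\qquad\text{and}\qquad\vp_2=B(z)\overline{g_a}h
\]
are inner. The function $u=\bar\vp_1\vp_2=B(z)\overline{B(w)}v_a$ is analytic in $z$ and coanalytic in $w$, so Lemma \ref{lem oriented} gives
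\[
C_u=\Gamma_u=B(z)\,\Gamma_{v_a}\overline{B(z)}.
\]
This operator is compact. Indeed, $v_a$ is a uniform limit of smooth unimodular functions $v$, and each such $\Gamma_v$ has a smooth kernel, as in Proposition \ref{prop rational}.

For integers $p\geq2$ and $M\geq1$, the set $\{a\in\Omega:\clj_p(v_a)\leq M\}$ is closed in $\Omega$, by Fatou's lemma. We claim that it has empty interior. Otherwise, it contains a finitely supported sequence $a$ and, for some $0<\varepsilon<1$, all the sequences $a+\varepsilon\delta_k$, where $(\delta_k)$ is the standard basis of $\ell^1$. For $k$ outside the support of $a$,
\[
v_{a+\varepsilon\delta_k}\overline{v_a}=\rho(B_k(z),B_k(w))=:\rho_k,\qquad\text{where }\rho(z,w)=\frac{1-\varepsilon\bar zw}{1-\varepsilon z\bar w}.
\]
The inequality $|\alpha\bar\beta-1|\leq|\alpha-1|+|\beta-1|$ for unimodular numbers, together with Minkowski's inequality, gives $\clj_p(\rho_k)\leq2^pM$.

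On the other hand, \eqref{eqn Wold} with $\omega=B_k$ in both variables shows that $\Gamma_{\rho_k}$ is unitarily equivalent to the direct sum of $k^2$ copies of $\Gamma_\rho$. Also $\Gamma_\rho\neq0$, by Example \ref{ex explicit} and the identity $z\bar w\rho=b_\varepsilon(z\bar w)$. By Proposition \ref{prop Sp},
\[
\clj_p(\rho_k)\asymp k^2\|\Gamma_\rho\|_p^p\longrightarrow\infty,
\]
and this contradiction proves the claim.

Baire's theorem and Proposition \ref{prop Sp} now show that, for a residual set of $a\in\Omega$, the commutator $[P_{\vp_1},P_{\vp_2}]$ is compact and belongs to no $\cls_p$ with $p<\infty$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BL} K. Bickel and C. Liaw, \textit{Properties of Beurling-type submodules via Agler decompositions}, J. Funct. Anal. 272 (2017), 83--111.

\bibitem{BS} R. Biswas and S. Sarkar, \textit{Finite-rank commutators of projections onto shift-invariant subspaces}, arXiv:2606.25649 (2026).

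\bibitem{BD} A. Brown and R. G. Douglas, \textit{Partially isometric Toeplitz operators}, Proc. Amer. Math. Soc. 16 (1965), 681--682.

\bibitem{Cowen} C. C. Cowen, \textit{On equivalence of Toeplitz operators}, J. Operator Theory 7 (1982), 167--172.

\bibitem{DPS} R. Debnath, D. K. Pradhan and J. Sarkar, \textit{Pairs of inner projections and two applications}, J. Funct. Anal. 286 (2024); arXiv:2307.06744.

\bibitem{DDJ} Deepak K. D., D. Pradhan and J. Sarkar, \textit{Partially isometric Toeplitz operators on the polydisc}, Bull. Lond. Math. Soc. 54 (2022), 1350--1362; arXiv:2102.01062.

\bibitem{DH} R. G. Douglas and R. Howe, \textit{On the $C^*$-algebra of Toeplitz operators on the quarter-plane}, Trans. Amer. Math. Soc. 158 (1971), 203--217.

\bibitem{GZ} C. Gu and D. Zheng, \textit{The semi-commutator of Toeplitz operators on the bidisc}, J. Operator Theory 38 (1997), 173--193.

\bibitem{Halmos} P. R. Halmos, \textit{Two subspaces}, Trans. Amer. Math. Soc. 144 (1969), 381--389.

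\bibitem{MSS} A. Maji, J. Sarkar and S. Sarkar, \textit{Toeplitz and asymptotic Toeplitz operators on $H^2(\D^n)$}, Bull. Sci. Math. 146 (2018), 33--49.

\bibitem{Page} L. B. Page, \textit{Bounded and compact vectorial Hankel operators}, Trans. Amer. Math. Soc. 150 (1970), 529--539.

\bibitem{Peller} V. V. Peller, \textit{Hankel Operators and Their Applications}, Springer, New York, 2003.

\bibitem{Rudin} W. Rudin, \textit{Function Theory in Polydiscs}, Benjamin, New York, 1969.

\bibitem{ZTLYZ} P. Zhang, R. Tian, Y. Lu, Y. Yang and C. Zu, \textit{Compactness of products and commutators of inner projections}, arXiv:2604.22284 (2026).

\end{thebibliography}

\end{document}
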